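# A short proof that viscosity and distributional solutions of the time-fractional diffusion equation coincide

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giga, Mitake and Sato proved that viscosity solutions and distributional solutions of the Dirichlet problem for $d_t^\alpha u+Lu=f$ coincide. We give a short proof under the same hypotheses. All admissible data are uniform limits of data for which the problem has a classical solution given by a finite sum. These solutions converge, and their limit is the only solution in either sense. The proof uses textbook elliptic theory and quotes no theorem about viscosity solutions or fractional equations.

## 1. Introduction

Let $0<\alpha<1$, $T>0$ and $Q=\Omega\times(0,T)$. We write $\|\cdot\|$ for the supremum norm and put $C_0=\{w\in C(\overline\Omega): w=0\text{ on }\partial\Omega\}$. Let $g_\beta(t)=t^{\beta-1}/\Gamma(\beta)$, and let $*$ denote convolution in time over $(0,t)$. Then $g_1=1$ and $g_\beta*g_\gamma=g_{\beta+\gamma}$. Set
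$$
d_t^\alpha u=g_{1-\alpha}*\partial_tu,\qquad Lu=-\sum_{i,j}\partial_i\big(a_{ij}(x)\partial_ju\big),\qquad P=d_t^\alpha+L .
$$
We consider the problem
$$
Pu=f\ \text{ in }Q,\qquad u=0\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0, \tag{1}
$$
under hypotheses (A1)–(A5) of [GMS]:

**(H)** $\Omega\subset\mathbb R^d$ is a bounded $C^2$ domain; $a_{ij}=a_{ji}\in C^{1,1}(\overline\Omega)$; $\sum a_{ij}\xi_i\xi_j\ge\lambda|\xi|^2$ for some $\lambda>0$; $f\in C(\overline Q)$; and $u_0\in C_0$.

**Viscosity solutions.** A function $u\in C(\overline\Omega\times[0,T))$ is a *viscosity solution* if it takes the initial and boundary values in (1) and satisfies the following condition. Let $\varphi\in C^2(\overline Q)$ and $z_0=(x_0,t_0)\in Q$. If $u-\varphi$ has a local maximum at $z_0$, then $P\varphi(z_0)\le f(z_0)$. If it has a local minimum there, then $P\varphi(z_0)\ge f(z_0)$.

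Because $d_t^\alpha$ has memory, "local" must refer to a neighbourhood of the segment $\{x_0\}\times[0,t_0]$, and this is how we use the word. Remark 1 explains the convention and shows that the proof also covers Namba's formulation with global extrema.

**Distributional solutions.** A function $u\in L^2(0,T;H_0^1(\Omega))$ is a *distributional solution* if $g_{1-\alpha}*(u-u_0)$ belongs to $H^1(0,T;H^{-1}(\Omega))$, vanishes at $t=0$, and satisfies
$$
\frac{d}{dt}\int_\Omega \big[g_{1-\alpha}*(u-u_0)\big]\phi\,dx+\sum_{i,j}\int_\Omega a_{ij}\,\partial_ju\,\partial_i\phi\,dx=\int_\Omega f\phi\,dx
$$
for all $\phi\in H_0^1(\Omega)$ and almost every $t$. After integration in time, these conditions say exactly that
$$
g_{1-\alpha}*(u-u_0)=1*(f-Lu)\quad\text{in }L^2(0,T;H^{-1}(\Omega)). \tag{2}
$$

**Theorem.** *Assume (H). There is a function $U\in C(\overline Q)$ that is both the unique viscosity solution and the unique distributional solution of (1). In particular, a function $u\in C(\overline\Omega\times[0,T))$ is a viscosity solution if and only if it is a distributional solution.*

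### Previous work

Existence and uniqueness of distributional solutions are due to Zacher [Z] and Sakamoto–Yamamoto [SY]. For viscosity solutions they are due to Namba [N].

The equivalence is Theorem 1.1 of Giga, Mitake and Sato [GMS], and theirs is the only proof I know of. They adapt the time-discrete scheme of Giga, Liu and Mitake [GLM] and apply Ishii's elliptic equivalence theorem [I] at each time step. Convergence of the scheme comes from half-relaxed limits and Namba's comparison principle. They then approximate the memory kernel to show that the consistency error tends weakly to zero, prove discrete energy estimates, and invoke both well-posedness theories.

### What is new

The contribution is the proof, which uses none of those ingredients. It rests on Lemma 1: for all data in (H), there are classical functions whose error in (1) is *uniformly* small. The reason is that $d_t^\alpha$ lowers the degree of a polynomial in $t^\alpha$, so a source of that form is matched exactly by solving finitely many elliptic problems. A viscosity solution can be compared with a classical function directly from the definition. No discretization or doubling of variables is needed, and existence and uniqueness for both notions are obtained along the way.

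The other ideas are known, and we prove them in the form needed. The extremum principle for $d_t^\alpha$, and the use of uniform limits of classical solutions, are due to Luchko [L1, L2]. Separated solutions with Mittag-Leffler time factors are used in [L2, SY]. The pointwise inequality in Step 3 is Alikhanov's [A]. Modifying test functions and passing to uniform limits are standard viscosity techniques [CIL, N].

## 2. Preliminaries

### The Caputo derivative

Let $y$ be absolutely continuous on $[0,T]$ and $C^1$ on $(0,T]$. Fubini's theorem gives
$$
1*d_t^\alpha y=g_{1-\alpha}*(y-y(0)), \tag{3}
$$
and integration by parts gives
$$
\Gamma(1-\alpha)\,d_t^\alpha y(t)=\frac{y(t)-y(0)}{t^\alpha}+\alpha\int_0^t\frac{y(t)-y(s)}{(t-s)^{1+\alpha}}\,ds. \tag{4}
$$
Hence, for $t>0$,
$$
y(t)=\max_{[0,t]}y\quad\Longrightarrow\quad d_t^\alpha y(t)\ge0. \tag{5}
$$

For integers $k\ge0$ and for $\mu>0$, put
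$$
\theta_k(t)=\frac{t^{k\alpha}}{\Gamma(1+k\alpha)},\qquad M_\mu(t)=\sum_{k\ge0}(-\mu)^k\theta_k(t).
$$
The Mittag-Leffler function $M_\mu$ is an entire function of $t^\alpha$, and $M_\mu(0)=1$. We have $\theta_0=1$ and $\theta_k'=g_{k\alpha}$ for $k\ge1$. Therefore
$$
d_t^\alpha\theta_0=0,\qquad d_t^\alpha\theta_k=\theta_{k-1}\quad(k\ge1),\qquad d_t^\alpha M_\mu=-\mu M_\mu. \tag{6}
$$
The last identity is obtained term by term. This is legitimate because $\theta_k'\ge0$ and $\sum_k\mu^k\theta_k(T)<\infty$.

### The elliptic operator

In nondivergence form, $L$ has Lipschitz coefficients and no zeroth-order term. So the following two facts apply. They are the only PDE results we quote.

* For $2\le p<\infty$, the map $L:W^{2,p}(\Omega)\cap W_0^{1,p}(\Omega)\to L^p(\Omega)$ is an isomorphism [GT, Theorem 9.15 and Lemma 9.17].
* If $w\in H^2(\Omega)$ and $Lw\in C^1(\overline\Omega)$, then $w\in C^2(\Omega)$ [GT, Theorem 9.19].

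Let $G=L^{-1}$. By Sobolev embedding, $G$ is bounded from $L^p$ to $L^q$ if $q<\infty$ and $1/p-1/q\le1/d$. It is bounded from $L^p$ to $C^1(\overline\Omega)\cap C_0$ if $p>d$. Hence, for some integer $m$,
$$
G:C(\overline\Omega)\to C^1(\overline\Omega)\cap C_0\quad\text{and}\quad G^m:L^2(\Omega)\to C^1(\overline\Omega)\cap C_0\quad\text{are bounded.} \tag{7}
$$
Put
$$
X=G\big(C^1(\overline\Omega)\big)\subset C^2(\Omega)\cap C^1(\overline\Omega)\cap C_0\cap H^2(\Omega)\cap H_0^1(\Omega).
$$
On $L^2(\Omega)$ the operator $G$ is compact, symmetric and positive. So there is an orthonormal basis $(e_j)$ with $Le_j=\mu_je_j$ and $\mu_j>0$. By (7), $e_j=\mu_j^mG^me_j\in C^1(\overline\Omega)$, and therefore $e_j=G(\mu_je_j)\in X$.

### Classical functions

Let $\mathcal V$ be the linear span of the products $\theta_k(t)w(x)$ and $M_\mu(t)w(x)$ with $w\in X$. Every $v\in\mathcal V$ lies in $C(\overline Q)\cap C^2(Q)$ and vanishes on $\partial\Omega\times[0,T]$. Formulas (3)–(5) apply to $v(x,\cdot)$, and both $d_t^\alpha v$ and $Lv$ belong to $C(\overline Q)$.

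Let $v\in\mathcal V$, $\varphi\in C^2(\overline Q)$ and $z=(x,t)\in Q$, and let $N$ be a neighbourhood of $x$. Then
$$
(v-\varphi)(z)=\max_{N\times[0,t]}(v-\varphi)\quad\Longrightarrow\quad P\varphi(z)\le Pv(z). \tag{8}
$$
Indeed, $d_t^\alpha(v-\varphi)(z)\ge0$ by (5). Also $L(v-\varphi)(z)\ge0$, because the spatial gradient vanishes at $z$ and the spatial Hessian is nonpositive. Applying (8) to $\pm(v,\varphi)$ shows that each $v\in\mathcal V$ is a viscosity solution for its own data $Pv$ and $v(\cdot,0)$.

## 3. Two lemmas

**Lemma 1 (density).** *For every $f\in C(\overline Q)$, $u_0\in C_0$ and $\varepsilon>0$, there is $v\in\mathcal V$ with*
$$
\|Pv-f\|<\varepsilon,\qquad\|v(\cdot,0)-u_0\|<\varepsilon .
$$

*Proof.* We first match the source. By the Weierstrass theorem in the variables $(x,t^\alpha)$, there are polynomials $f_0(x),\dots,f_n(x)$ with $\|f-\sum_k\theta_kf_k\|<\varepsilon$. Define elements of $X$ by the backward recursion
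$$
w_{n+1}=0,\qquad w_k=G(f_k-w_{k+1})\quad(k=n,\dots,0).
$$
By (6),
$$
P\sum_{k=0}^n\theta_kw_k=\sum_{k=0}^n\theta_k\,(w_{k+1}+Lw_k)=\sum_{k=0}^n\theta_kf_k .
$$

To correct the initial value, we check that the span of the $e_j$ is dense in $C_0$. The bounded operator $G:C_0\to C_0$ has dense range, since $\phi=G(L\phi)$ and $L\phi\in C_0$ for every $\phi\in C_c^\infty(\Omega)$. Hence $G^m:C_0\to C_0$ also has dense range. Each element of that range has an expansion $G^mh=\sum_j\mu_j^{-m}(h,e_j)_{L^2}\,e_j$, which converges uniformly by (7). This proves the density.

Now choose a finite sum with $\|u_0-w_0-\sum_jc_je_j\|<\varepsilon$, and set
$$
v=\sum_{k=0}^n\theta_kw_k+\sum_jc_jM_{\mu_j}e_j .
$$
By (6), $P$ annihilates the second sum. Thus $Pv=\sum_k\theta_kf_k$ and $v(\cdot,0)=w_0+\sum_jc_je_j$. ∎

**Lemma 2 (comparison with a classical function).** *If $u$ is a viscosity solution of (1) and $v\in\mathcal V$, then*
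$$
|u-v|\le\|u_0-v(\cdot,0)\|+\theta_1(T)\,\|f-Pv\|\quad\text{on }\overline\Omega\times[0,T).
$$

*Proof.* Let $A=\|u_0-v(\cdot,0)\|$ and take any $B>\|f-Pv\|$. Since all signs can be reversed, it suffices to prove that $u\le v+A+B\theta_1$.

Suppose that this fails at some point $(\bar x,\tau)$. Fix $T'\in(\tau,T)$ and set
$$
\psi=v+A+B\theta_1(t)+K(t-\tau)_+^3,
$$
with $K>0$ so large that $u\le\psi$ on $\overline\Omega\times\{T'\}$. We also have $u\le\psi$ at $t=0$ and on the lateral boundary, whereas $u>\psi$ at $(\bar x,\tau)$. So the maximum of $u-\psi$ over $\overline\Omega\times[0,T']$ is attained at some $z_0\in\Omega\times(0,T')$. By (5) and (6),
$$
P\psi(z_0)\ge Pv(z_0)+B>f(z_0). \tag{9}
$$

It remains to replace $\psi$ by a function that is $C^2$ up to the boundary. Fix $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ near $z_0$. Choose a polynomial $q_\varepsilon$ with $\psi\le q_\varepsilon\le\psi+\varepsilon$ on $\overline Q$, and put
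$$
\varphi_\varepsilon=\chi\psi+(1-\chi)q_\varepsilon\in C^2(\overline Q).
$$
Then $0\le\varphi_\varepsilon-\psi\le\varepsilon$, and $\varphi_\varepsilon=\psi$ on a neighbourhood of $z_0$ independent of $\varepsilon$. Thus $u-\varphi_\varepsilon$ also attains its maximum over $\overline\Omega\times[0,T']$ at $z_0$, and so $P\varphi_\varepsilon(z_0)\le f(z_0)$. But (4) gives $P\varphi_\varepsilon(z_0)=P\psi(z_0)+O(\varepsilon)$. For small $\varepsilon$ this contradicts (9). ∎

## 4. Proof of the theorem

By Lemma 1, choose $v_n\in\mathcal V$ with $Pv_n\to f$ and $v_n(\cdot,0)\to u_0$ uniformly.

**Step 1. The $v_n$ converge, and every viscosity solution equals their limit.**

Each $v_l$ is a viscosity solution for its own data. So Lemma 2, applied with $u=v_l$ and $v=v_n$, shows that $(v_n)$ is Cauchy in $C(\overline Q)$. Let $U$ be its limit. It takes the initial and boundary values in (1). If $u$ is any viscosity solution of (1), Lemma 2 gives $v_n\to u$, and hence $u=U$.

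**Step 2. $U$ is a viscosity solution.**

Let $U-\varphi$ have a local maximum at $z_0=(x_0,t_0)\in Q$. Then $z_0$ is a maximum point on some cylinder $Z=\overline{B_r(x_0)}\times[0,t_0]$ with $\overline{B_r(x_0)}\subset\Omega$. For $\delta>0$, put $\varphi_\delta(z)=\varphi(z)+\delta|z-z_0|^2$. Now $z_0$ is the only maximum point of $U-\varphi_\delta$ on $Z$, so maximum points $z_n$ of $v_n-\varphi_\delta$ on $Z$ converge to $z_0$. For large $n$, (8) gives
$$
P\varphi_\delta(z_n)\le Pv_n(z_n).
$$
Since $P\varphi_\delta$ is continuous, letting $n\to\infty$ and then $\delta\to0$ yields $P\varphi(z_0)\le f(z_0)$. Minima are treated by reversing signs.

**Step 3. $U$ is a distributional solution.**

Let $v\in\mathcal V$. Applying (5) to $s\mapsto-(v(x,s)-v(x,t))^2$ gives $2v\,d_t^\alpha v\ge d_t^\alpha(v^2)$. By (3),
$$
2\int_0^Tv\,d_t^\alpha v\,dt\ \ge\ \big[g_{1-\alpha}*(v^2-v(x,0)^2)\big](T)\ \ge\ -g_{2-\alpha}(T)\,v(x,0)^2 .
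$$
Integration by parts in $x$ therefore gives
$$
\lambda\int_Q|\nabla v|^2\le\int_Qv\,Lv\le\int_Qv\,Pv+\frac{g_{2-\alpha}(T)}2\int_\Omega v(x,0)^2\,dx .
$$
For $v=v_n-v_l$, the right side tends to zero as $n,l\to\infty$. Hence $v_n\to U$ in $L^2(0,T;H_0^1)$, and $Lv_n\to LU$ in $L^2(0,T;H^{-1})$. By (3),
$$
g_{1-\alpha}*(v_n-v_n(\cdot,0))=1*(Pv_n-Lv_n).
$$
Letting $n\to\infty$ gives (2) for $U$.

**Step 4. Every distributional solution equals $U$.**

Let $u$ be a distributional solution. Fix $j$ and put $y(t)=(u(t)-U(t),e_j)_{L^2}$. Pairing (2) with $e_j$ gives $g_{1-\alpha}*y=-\mu_j\,(1*y)$. Convolve with $g_\alpha$ and differentiate to get $y=-\mu_j\,g_\alpha*y$. Iterating gives $y=(-\mu_j)^kg_{k\alpha}*y$ for every $k\ge1$, so
$$
\|y\|_{L^1(0,T)}\le\mu_j^k\,\theta_k(T)\,\|y\|_{L^1(0,T)}\longrightarrow0\qquad(k\to\infty).
$$
Thus $y=0$ for every $j$, and $u=U$ almost everywhere. If $u$ is continuous on $\overline\Omega\times[0,T)$, then $u=U$ everywhere on that set. ∎

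## 5. Remarks

**Remark 1 (the definition of viscosity solution).** The definition in [GMS] says "local maximum" without specifying the neighbourhood, and refers to [N] for existence and uniqueness. A neighbourhood of the point $z_0$ alone cannot be meant. One could then subtract from $\varphi$ a large nonnegative bump supported at times before $t_0$, and by (4) make $P\varphi(z_0)$ arbitrarily large. Even $u=0$ would fail to solve the problem with zero data.

In [N, Section 2], extrema are taken over all of $\Omega\times[0,T]$, and $t_0=T$ is allowed. Test functions are continuous on that set, and are $C^2$ in $x$ and $C^1$ in $t$ for $t>0$, with $d_t^\alpha$ defined by (4). Our proof also applies to solutions $u\in C(\overline Q)$ in this sense. Lemma 2 becomes shorter, because $v+A+B\theta_1$ is itself a test function. Step 2 is unchanged, because it uses only the extremum over $Z$, formula (4), and the continuity of $P\varphi$ for $t>0$. So both formulations single out the same function $U$.

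**Remark 2 (hypotheses).** The regularity of $\Omega$ and $a_{ij}$ enters only through the elliptic preliminaries and the inclusion $L(C_c^\infty(\Omega))\subset C_0$. The same proof therefore works when $\partial\Omega$ is $C^{1,1}$ and $a_{ij}\in C^{1,\gamma}(\overline\Omega)$ for some $\gamma\in(0,1]$.

## References

[A] A. A. Alikhanov, A priori estimates for solutions of boundary value problems for fractional-order equations, *Differ. Equ.* 46 (2010), 660–666.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, *Bull. Amer. Math. Soc.* 27 (1992), 1–67.

[GLM] Y. Giga, Q. Liu and H. Mitake, On a discrete scheme for time fractional fully nonlinear evolution equations, *Asymptot. Anal.* 120 (2020), 151–162.

[GMS] Y. Giga, H. Mitake and S. Sato, On the equivalence of viscosity solutions and distributional solutions for the time-fractional diffusion equation, arXiv:2108.11065 (2021).

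[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[I] H. Ishii, On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions, *Funkcial. Ekvac.* 38 (1995), 101–120.

[L1] Y. Luchko, Maximum principle for the generalized time-fractional diffusion equation, *J. Math. Anal. Appl.* 351 (2009), 218–223.

[L2] Y. Luchko, Some uniqueness and existence results for the initial-boundary-value problems for the generalized time-fractional diffusion equation, *Comput. Math. Appl.* 59 (2010), 1766–1772.

[N] T. Namba, On existence and uniqueness of viscosity solutions for second order fully nonlinear PDEs with Caputo time fractional derivatives, *NoDEA Nonlinear Differential Equations Appl.* 25 (2018); arXiv:1709.02949.

[SY] K. Sakamoto and M. Yamamoto, Initial value/boundary value problems for fractional diffusion-wave equations and applications to some inverse problems, *J. Math. Anal. Appl.* 382 (2011), 426–447.

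[Z] R. Zacher, Weak solutions of abstract evolutionary integro-differential equations in Hilbert spaces, *Funkcial. Ekvac.* 52 (2009), 1–18.
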